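\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{coro}[dfn]{Corollary}

\newcommand{\bA}{{\mathbb{A}}}
\newcommand{\bG}{{\mathbb{G}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\cD}{{\mathcal{D}}}
\newcommand{\cJ}{{\mathcal{J}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cT}{{\mathcal{T}}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\Proj}{{\rm Proj}}

\title{{\Large Ample line bundles in the tangent bundle\\
in positive characteristic}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In this paper we extend the Mori--Sumihiro--Wahl characterization
of projective space to characteristic $p$, under an explicit
condition on $p$. Let $X$ be a smooth projective variety of dimension
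$n\ge 2$ whose tangent sheaf contains an ample line bundle $L$.
In characteristic zero, Wahl \cite{wahl} proved that
$(X,L)\simeq(\bP^n,\cO(1))$, generalizing a theorem of Mori and
Sumihiro \cite{ms}. This result has other proofs and many
extensions (see \cite{aw}, \cite{druel}, \cite{adk}).
Wahl also observed that it fails for odd-dimensional quadrics in
characteristic two. This leaves the problem of finding the
characteristics in which it holds.

Mori's theorem on ample tangent bundles \cite{mori} and the
characterization of $\bP^n$ by its index \cite{kk} are valid in every
characteristic. Wahl's theorem has been extended to special classes of
varieties. For $L=\cO(1)$, hypersurfaces were treated by Kleiman
and Piene \cite{kp}, in the language of strange varieties, and complete
intersections by Furukawa \cite{furukawa}. The toric case was recently
settled by Fujino and Sato \cite{fs}. For general $X$, bend and break
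along foliations (\cite{sb}, \cite{langer}) applies when
$(p-1)L-K_X$ has positive degree on suitable curves. The
resulting condition on $p$ involves the canonical class, over which
one has no control in advance.

We give a condition which involves only the polarization.
{\em If $mL$ is very ample and $p\ge 3m$ then
$(X,L)\simeq(\bP^n,\cO(1))$.} The bound is independent of the
dimension, the degree and the canonical class of $X$, and
$L$ need not have any sections. More generally, it is enough that
\begin{equation}\label{eq:hyp}
(p+1)L-3H \ \text{ is ample, for some very ample } H
\end{equation}
(Theorem \ref{theo:main}). For Wahl's quadrics this class is zero,
so ``ample'' cannot be replaced by ``nef''. We make no claim about
pairs $(X,L)$ for which (\ref{eq:hyp}) fails.

In characteristic zero one exponentiates a derivation of negative
degree to a $\bG_a$-action on the cone over $X$, an idea which goes back to
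\cite{ms} and \cite{wahl}. In characteristic $p$ the exponential
exists only modulo $\tau^p$, and the task is to show that it can be continued.
Section 2 turns the truncated exponential into a family of rational
curves in the ambient projective space, having contact of order at least $p$
with $X$. Section 3 contains a vanishing theorem for the
normal bundle. In section 4 we use it to show that these curves lie on
$X$ and have degree one. In section 5 we construct the
$\bG_a$-action and prove the main theorem. As an application, section 6
carries the non-extendability theorem of Zak and L'vovsky over to
odd characteristic. Examples and questions are collected at the
ends of the sections.

\section{Generalities}

The ground field $k$ is algebraically closed of characteristic $p>0$.
Varieties are integral, and points are closed unless we say otherwise.
Line bundles are written additively.

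\subsection{Definitions}

Throughout, $X$ is a smooth projective variety of dimension $n\ge 2$,
$L$ is a line bundle on $X$, and
$$
0\ne D\in H^0(X,\cT_X(-L)).
$$
We regard $D$ as an inclusion $L\subset\cT_X$, so that a local generator
$\delta$ of $L$ is a derivation. Let $U\subset X$ be the open set where
$D$ does not vanish. We do not assume that $L$ is saturated, or closed under
$p$-th powers. We fix a very ample line bundle $H$ and put
$V=H^0(X,H)$. Let $X\subset\bP^N$ be the corresponding embedding and
$\cN$ its normal bundle.

\begin{dfn}
A {\em Frobenius cover} $f:X'\to X$ is an iterate of the absolute
Frobenius, where $X'$ is the scheme $X$ with the $k$-structure
for which $f$ is a $k$-morphism.
\end{dfn}

Thus $X'$ is a smooth projective variety, $f$ is finite and purely
inseparable, and $f^*$ multiplies line bundles by a power of $p$.
We write $U'=f^{-1}(U)$.

\subsection{Jets along a vector field}

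\begin{lem}\label{lem:jets}
There exist a sheaf of $\cO_X$-algebras $\cJ$, an ideal $\cJ_+\subset\cJ$
and a homomorphism of $k$-algebras $\varepsilon:\cO_X\to\cJ$ such
that every local generator $\delta$ of $L$ gives an identification
$$
\cJ=\cO_X[z]/(z^p),\qquad \cJ_+=(z),\qquad
\varepsilon(h)=\sum_{j<p}\frac{\delta^j(h)}{j!}z^j.
$$
For $j<p$ we have $\cJ_+^j/\cJ_+^{j+1}=-jL$, with $z$ dual to $\delta$.
\end{lem}

{\em Proof.}
At a point $x\in U$ choose a function $h$ with $h(x)=0$ and
$\delta h(x)\neq 0$. The matrix $(\delta^j(h^i)(x))_{0\le i,j<p}$ is
triangular and invertible. Hence the operators $1,\delta,\ldots,\delta^{p-1}$
are linearly independent over $\cO_X$. For a unit $u$, the
operator $(u\delta)^j-u^j\delta^j$ is a combination of lower powers of $\delta$.
So the span $\cD$ of these $p$ operators does not depend on $\delta$, and
it is filtered with quotients $jL$.

Let $\cJ$ be the dual of $\cD$, let $z^j$ be the basis dual to
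$\delta^j/j!$, and let $\varepsilon(h)$ be evaluation at $h$.
By the Leibniz rule, $\varepsilon$ is multiplicative for the product of
$\cO_X[z]/(z^p)$. Over $U$ the image of $\varepsilon$ generates
the $\cO_X$-module $\cJ$. Therefore the product is independent of $\delta$
over $U$, and hence everywhere.

\subsection{Linearization}

Assume that $L$ is ample. By the lemma of Enriques--Severi--Zariski
(\cite{hartshorne}, III.7.8), $H^1(X,-jL)=0$ for all large $j$.
So we can fix a Frobenius cover $f:X'\to X$ such that $M=f^*L$ satisfies
\begin{equation}\label{eq:esz}
H^1(X',-jM)=0\quad\text{for all } j\ge 1.
\end{equation}
Let $\pi:T\to X'$ be the total space of $M$, so that
$\pi_*\cO_T=\bigoplus_{j\ge 0}\cO(-jM)$. A local generator $\delta$ of $L$
gives a coordinate $\tau$ on the fibers of $\pi$. Let $T_j\subset T$
be the subscheme $\tau^{j+1}=0$.

\begin{prop}\label{prop:lin}
There is a linear map
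$$
\gamma: V\to\bigoplus_{j<p}H^0(X',f^*H-jM)\subset H^0(T,\pi^*f^*H),
$$
with constant term $v\mapsto f^*v$, which has the following local
description. Given a generator $\delta$ of $L$ and a trivialization of $H$,
there are polynomials $z=\tau+O(\tau^2)$ and $u=1+O(\tau)$ in $\cO_{X'}[\tau]$
such that
\begin{equation}\label{eq:gamma}
\gamma(v)\equiv u\sum_{j<p}\frac{f^*(\delta^jv)}{j!}z^j \pmod{\tau^p}
\qquad\text{for all } v\in V.
\end{equation}
\end{prop}

{\em Proof.}
The kernel of $f^*\cJ_+\to\cO(-M)$ is filtered by the line bundles $-jM$
with $j\ge 2$. By (\ref{eq:esz}), this surjection splits. A splitting
extends to an isomorphism of algebras $\cO_{T_{p-1}}\simeq f^*\cJ$,
under which $z=\tau+O(\tau^2)$.

Consider the invertible $\cJ$-module $\cJ(H)=\cJ\otimes_{\varepsilon}H$.
The kernel of $f^*\cJ(H)\to f^*H$ is filtered by the line bundles
$f^*H-jM$ with $j\ge 1$, so this surjection splits as well. We obtain an
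isomorphism of $f^*\cJ$-modules
$$
f^*\cJ(H)\simeq f^*H\otimes\cO_{T_{p-1}}=\bigoplus_{j<p}\cO(f^*H-jM).
$$
Let $\gamma(v)$ be the image of $1\otimes v$.

\

For a point $x\in X'$, or for its generic point, the polynomials $\gamma(v)$
define a morphism
$$
g_x:\bP^1\to\bP^N,\qquad g_x(0)=f(x).
$$
Here $\bP^1$ is the completion of the fiber $\pi^{-1}(x)$, with coordinate $\tau$.

\begin{coro}\label{coro:curves}
These curves have the following properties:
\begin{enumerate}
\item If a form $G$ vanishes on $X$ then $G(\gamma)\equiv 0\pmod{\tau^p}$.
\item If $x\in U'$ then $g_x$ is unramified at $0$. If $x\notin U'$
then $g_x$ is constant.
\item If (\ref{eq:hyp}) holds then every $\gamma(v)$ has degree at most
$p/3$ in $\tau$.
\end{enumerate}
\end{coro}

{\em Proof.}
The first assertion follows from (\ref{eq:gamma}), since $\varepsilon$ is
a ring homomorphism. The same formula shows that the derivative of $g_x$ at $0$
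is the value of $\delta$ at $f(x)$. If this value is zero then all
$\delta^jv$ with $j\ge 1$ vanish at $f(x)$. As the $\gamma(v)$ have
degree less than $p$, their restrictions to $\pi^{-1}(x)$ are then multiples of a single
polynomial. Finally, if $3j\ge p+1$ then $jL-H$ is ample by (\ref{eq:hyp}),
and $f^*H-jM$ has no sections.

\subsection{Examples}

\begin{enumerate}
\item On $\bP^n$ take $L=H=\cO(1)$ and $D=\partial/\partial x_0$. Then
$\gamma=(x_0+\tau,x_1,\ldots,x_n)$.
\item Let $p=2$, let $n$ be odd, and let $X$ be the smooth quadric
$$
G=x_0^2+x_1x_2+\ldots+x_nx_{n+1}=0.
$$
Again $\partial/\partial x_0$ is a section of $\cT_X(-1)$, and
$\gamma=(x_0+\tau,x_1,\ldots,x_{n+1})$. Now $G(\gamma)=\tau^2$, so the
curves $g_x$ do not lie on $X$.
\end{enumerate}

\section{Normal bundles}

In this section $L$ is arbitrary. The vector field $D$ serves to
cut the rank of the cotangent bundle down to $n-1$, so that the zeros
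of certain twisted 1-forms are never isolated.

\begin{theo}\label{theo:vanishing}
Let $f:X'\to X$ be a Frobenius cover and $Q$ a line bundle on $X'$
such that $Q+f^*(L-3H)$ is ample. Then
$$
H^0(X',f^*\cN(-Q))=0.
$$
\end{theo}

{\em Proof.}
Suppose that $s:f^*\cN^*(Q)\to\cO_{X'}$ is a nonzero homomorphism. It remains
nonzero on any further Frobenius cover, so we may assume that
$$
B=Q+f^*(L-3H)
$$
is very ample. Put $E=f^*(\Omega^1_{\bP^N}|_X)(Q)$ and
$E_0=f^*\cN^*(Q)$. Over $U'$ let $E_1\subset E$ be the subbundle of forms
annihilating $D$. Then $E_0\subset E_1$, and $E_1/E_0$ has rank $n-1$.

The bundle $\Omega^2_{\bP^N}(3)$ is generated by global sections.
Contract these sections with $D$, pull them back to $X'$, and multiply by
sections of $B$. The results span a vector space
$$
\Sigma\subset H^0(X',E)
$$
of sections which take values in $E_1$ over $U'$.
Contraction with a nonzero vector maps 2-forms onto the annihilator of that
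vector, and $B$ separates points. Hence the evaluation map
\begin{equation}\label{eq:two}
\Sigma\to (E_1)_x\oplus(E_1)_y
\end{equation}
is surjective for any two distinct points $x,y\in U'$.

Fix a point $x\in U'$ and a vector $\nu\in(E_0)_x$ with $s(\nu)=1$.
Let $\Sigma_0\subset\Sigma$ be the nonempty affine subspace of those
$\varphi$ with $\varphi(x)=\nu$. Consider
$$
I=\{(\varphi,y)\in\Sigma_0\times(U'\setminus\{x\})\,:\,
\varphi(y)\in (E_0)_y,\ \ s(\varphi(y))=1\}.
$$
By (\ref{eq:two}), the fiber of $I$ over $y$ is either empty or an affine
subspace of codimension $(n-1)+1=n$ in $\Sigma_0$. Therefore
$$
\dim I\le\dim\Sigma_0.
$$

Now fix $\varphi\in\Sigma_0$, and let $Y\subset X'$ be the zero scheme of
the image of $\varphi$ in $E/E_0$. It contains $x$, and near $x$ it is defined
by $n-1$ equations. So $x$ lies on an irreducible component $Y_0$ of $Y$ of positive
dimension. The restriction of $\varphi$ to $Y$ is a section of $E_0$.
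Thus $s(\varphi)$ is a regular function on the projective variety $Y_0$,
and it is identically $1$. It follows that every fiber of $I\to\Sigma_0$
has positive dimension, which is a contradiction.

\subsection{Examples}

\begin{enumerate}
\item For the quadric of section 2 we have $L=H$ and $\cN=2H$.
Taking $Q=2H$ gives $Q+L-3H=0$. So the theorem fails
for nef classes.
\item If $B$ is assumed to be very ample, no Frobenius cover is needed and the
proof works in characteristic zero. For instance, a smooth subvariety of $\bP^N$
with a nonzero vector field satisfies $H^0(\cN(-4))=0$ in every
characteristic.
\end{enumerate}

\section{Rational curves}

From now on we assume (\ref{eq:hyp}). In particular, $L$ is ample.
We keep the cover $f$ and the notation of section 2.

\begin{prop}\label{prop:inside}
All the curves $g_x$ lie on $X$.
\end{prop}

{\em Proof.}
For a form $G$ of degree $d$ vanishing on $X$, write
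$$
G(\gamma)=\sum_j G_j\tau^j,\qquad G_j\in H^0(X',df^*H-jM).
$$
Suppose that these expressions are not all zero, and let $q$ be the least
index such that $G_q\neq 0$ for some $G$. By Corollary \ref{coro:curves},
$q\ge p$. For any form $G'$ we have $(G'G)_q=f^*(G')\,G_q$.
Hence $G\mapsto G_q$ defines a nonzero $\cO_{\bP^N}$-linear map from the
ideal sheaf of $X$ to $f_*\cO(-qM)$. It factors through $\cN^*$, and gives a
nonzero section of $f^*\cN(-qM)$. Since $(q+1)L-3H$ is ample, this
contradicts Theorem \ref{theo:vanishing}.

\subsection{The section ring}

Consider the finitely generated graded rings
$$
R=\bigoplus_{d\ge 0}H^0(X,dL)\ \subset\ R'=\bigoplus_{d\ge 0}H^0(X',dM).
$$
The ring $R'$ is finite over $R$. Fix $d_0$ such that $dL$ is very ample
for all $d\ge d_0$.

\begin{prop}\label{prop:phi}
There is a homomorphism of $k$-algebras $\Phi:R\to R'[\tau]$,
$$
\Phi(s)=s+s_1\tau+\ldots+s_d\tau^d,\qquad s\in R_d,\quad s_j\in R'_{d-j},
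$$
such that for $d\ge d_0$ the polynomials $\Phi(s)$, $s\in R_d$,
define the curves $g_x$ in the embedding given by $dL$.
If $x$ is a point of $U'$, or its generic point, then $\deg g_x^*L=1$.
In this case these polynomials, regarded as binary forms of degree $d$,
have no common zero on $\bP^1$.
\end{prop}

{\em Proof.}
By Proposition \ref{prop:inside}, $\gamma$ defines a morphism $g$ from a
neighborhood of the zero section $T_0\subset T$ to $X$, equal to $f$ on $T_0$.
The line bundle $g^*L-\pi^*M$ is trivial on $T_0$. By (\ref{eq:esz}),
a trivializing section lifts from $T_{j-1}$ to $T_j$ for every $j\ge 1$.
So $g^*L\simeq\pi^*M$ on the formal completion of $T$ along $T_0$.
Let $\Phi(s)$ be the expansion of $g^*s$ under this isomorphism.
Its $j$-th coefficient lies in $H^0(X',(d-j)M)$, which is zero for $j>d$.

For $d\ge d_0$, the map defined by $\Phi(R_d)$ on the fiber over $x$ agrees
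formally with $g_x$, hence is equal to it. Therefore
$d\cdot\deg g_x^*L\le d$, with equality exactly when the
binary forms have no common zero. Over $U'$ the curves $g_x$ are
nonconstant, so equality holds.

\

The leading coefficients $s_d$ are constants. They define a homomorphism
$$
o:R\to k,\qquad o(s)=s_d\quad (s\in R_d),
$$
which is nonzero on $R_d$ for $d\ge d_0$. We also write $o$ for the
corresponding point of $X$. Thus $g_x(\infty)=o$ for all $x$.

\subsection{Translations}

Let $S$ be the set of graded homomorphisms $\psi:R\to k[\sigma,\tau]$
such that $\psi(s)(0,1)=o(s)$ for all $s$. It is an affine algebraic set,
whose coordinates are the remaining coefficients of the images of
homogeneous generators of $R$. Rescaling $\sigma$ gives a $\bG_m$-action
with positive weights on these coordinates. The origin is
$\psi_0(s)=o(s)\tau^{\deg s}$. The group $\bG_a$ acts on $S$ by
$\tau\mapsto\tau+b\sigma$.

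The following lemma is a form of Mori's bend and break \cite{mori}.

\begin{lem}\label{lem:finite}
The morphism ${\rm ev}:S\to\Spec(R)$ given by evaluation at
$(\sigma,\tau)=(1,0)$ is finite.
\end{lem}

{\em Proof.}
The morphism is $\bG_m$-equivariant. By the graded Nakayama lemma, it is
enough to show that $\psi_0$ is the only point over the vertex.
Let $\psi$ be such a point and $d\ge d_0$. The forms $\psi(R_d)$ are not all
zero, and they have the common zero $(1,0)$. The morphism $\bP^1\to X$ which they
define has $dL$-degree less than $d$, so it is constant. Hence
$\psi(s)=o(s)F_d$ for $s\in R_d$, where $F_d$ is a form of degree $d$ with
$F_d(0,1)=1$ and $F_d(1,0)=0$.

Since $\psi$ is multiplicative, $F_d^{d+1}=F_{d+1}^d$. So $F_d$ is a power
of a linear form, and $F_d=\tau^d$. Thus $\psi=\psi_0$ in degrees
$\ge d_0$. Multiplying by an element $s\in R_{d_0}$ with $o(s)\ne 0$, we
get $\psi=\psi_0$ in all degrees.

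\

Homogenizing $\Phi$ and evaluating its coefficients gives a morphism
$\Spec(R')\to S$. Let $S_0$ be its image.

\begin{prop}\label{prop:stable}
The set $S_0$ is closed in $S$ and stable under $\bG_a$.
\end{prop}

{\em Proof.}
The composition $\Spec(R')\to S\to\Spec(R)$ is induced by the inclusion
$R\subset R'$, so it is finite. Hence $S_0$ is closed and irreducible of
dimension $n+1$. By Lemma \ref{lem:finite}, $\dim S\le n+1$. Therefore $S_0$
is an irreducible component of $S$, and it is preserved by the connected
group $\bG_a$.

\begin{coro}\label{coro:unram}
If $x$ is a point of $U'$, or its generic point, then $g_x$ is
unramified on $\bA^1=\bP^1\setminus\{\infty\}$.
\end{coro}

{\em Proof.}
Let $x\in U'$ and $b\in k$. By Proposition \ref{prop:stable}, the
curve $g_x(\tau+b)$ comes from a point of $\Spec(R')$. This point is not the vertex,
which maps to $\psi_0$. So $g_x(\tau+b)=g_y(\tau)$ for some $y\in X'$ and some
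linear coordinate on $\pi^{-1}(y)$. As $g_y$ is nonconstant,
Corollary \ref{coro:curves} shows that it is unramified at $0$.
Hence $g_x$ is unramified at $b$.

By Proposition \ref{prop:phi}, the curves fit into a morphism
$\pi^{-1}(U')\to X$. The locus where its derivative along the fibers
vanishes is closed and has no closed points. So it is empty, which
gives the assertion for the generic point.

\subsection{Examples}

\begin{enumerate}
\item For $X=\bP^n$ and $D=\partial/\partial x_0$, the curves $g_x$ with $x\in U'$ are the
lines through $o=(1:0:\ldots:0)$, and ${\rm ev}$ is an isomorphism.
\item For $X=\bP^1$ and $L=\cT_X$ there are no curves of $L$-degree one.
In dimension one, (\ref{eq:esz}) cannot be achieved.
\end{enumerate}

\section{Projective spaces}

So far the curves are parametrized by the inseparable cover $X'$.
We first show that this cover can be removed. The factor $3$ in
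(\ref{eq:hyp}) is used here for a second time.

\begin{prop}\label{prop:descent}
We have $\Phi(R)\subset R[\tau]$.
\end{prop}

{\em Proof.}
Put $K=k(X)$ and $K'=k(X')$, and fix a generator $\delta$ of $L$ at the generic
point. Let $g:\bP^1_{K'}\to X$ be the generic curve. It maps $0$ to the
generic point of $X$, so it induces an embedding $g^*:K\to K'(\tau)$.
Choose a basis $v_0,\ldots,v_N$ of $V$. The functions $x_i=v_i/v_0$
generate $K$, and we may assume that $\delta x_1\neq 0$. Write
$$
y_i=g^*x_i=P_i/P_0,
$$
where $P_0,\ldots,P_N\in K'[\tau]$ have no common factor and $P_0$ is monic.
By Corollary \ref{coro:curves}, $\deg P_i\le p/3$. Let $K_1\subset K'$
be the field generated over $K$ by the coefficients of the $P_i$.

We claim that $K_1=K$. The extension $K_1/K$ is finite and purely inseparable,
so it suffices to show that every $K$-derivation $\xi$ of $K_1$ is zero.
Extend $\xi$ to rational functions and Laurent series in $\tau$ by letting it act on
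coefficients. We denote $d/d\tau$ by a prime.

By (\ref{eq:gamma}),
$$
y_i\equiv Y_i(z)\pmod{\tau^p},\qquad
Y_i(z)=\sum_{j<p}\frac{\delta^j(x_i)}{j!}z^j\in K[z].
$$
Here $z=\tau+O(\tau^2)$ may be taken of degree less than $p$. Since
$\delta x_1\ne0$, the congruence for $i=1$ shows recursively that
$z\in K_1[\tau]$. Both $\xi$ and $d/d\tau$ preserve the ideal $(\tau^p)$, so
$$
\xi y_i\equiv \frac{dY_i}{dz}\,\xi z,\qquad
y_i'\equiv \frac{dY_i}{dz}\,z'\pmod{\tau^p}.
$$
It follows that $\tau^p$ divides
$$
P_0^3\,(y_1'\,\xi y_i-y_i'\,\xi y_1)=
\det\left(\begin{matrix}
P_0&P_1&P_i\\
P_0'&P_1'&P_i'\\
\xi P_0&\xi P_1&\xi P_i
\end{matrix}\right).
$$
This is a polynomial of degree at most $p-1$, so it vanishes.
Put $a=\xi y_1/y_1'\in K_1(\tau)$. Then
\begin{equation}\label{eq:a}
\xi(g^*h)=a\cdot(g^*h)'
\end{equation}
for $h=x_1,\ldots,x_N$. Both sides are derivations in $h$, so
(\ref{eq:a}) holds for all $h\in K$.

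We show that $a=0$ by examining its zeros and poles.
First, $y_1=x_1+\delta(x_1)\tau+O(\tau^2)$, so $a$ vanishes to order at least two at $0$.
Next, let $b$ be a closed point of $\bA^1_{K_1}$. By
Corollary \ref{coro:unram}, there is a function $h=v_i/v_j$ such that $g^*h$ is regular
at $b$ and $(g^*h)'$ is a unit at $b$. The derivation $\xi$ preserves
$K_1[\tau]$ and its localizations. By (\ref{eq:a}), $a$ is regular at $b$.
Hence $a$ is a polynomial.

Finally, let $h=v/w$ with $v,w\in V$, $v\neq 0$, $v(o)=0$ and $w(o)\neq 0$.
Then $g^*h$ vanishes at $\infty$ to some order $\mu$, with $1\le\mu\le p/3$.
Since $p$ does not divide $\mu$, the derivative $(g^*h)'$ vanishes there to
order exactly $\mu+1$. The function $\xi(g^*h)$ vanishes to order at least $\mu$.
So $\deg a\le 1$, and therefore $a=0$.

Thus $\xi y_i=0$, that is, $P_0\,\xi P_i=P_i\,\xi P_0$ for all $i$.
As the $P_i$ have no common factor, $P_0$ divides $\xi P_0$. Since $P_0$ is monic,
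$\xi P_0=0$, and then all $\xi P_i$ vanish. So $\xi=0$, and the claim is proved.

Now let $d\ge d_0$. The polynomials $\Phi(s)\in K'[\tau]$, $s\in R_d$,
have no common factor, and the morphism they define is defined over $K$.
So they lie in $K[\tau]$ up to a common scalar. Their constant terms
lie in $K$ and are not all zero, so this scalar lies in $K$ as well.
For $s$ of arbitrary degree, we write $\Phi(s)=\Phi(sr)/\Phi(r)$ with
$0\neq r\in R_{d_0}$, and again find that $\Phi(s)\in K[\tau]$.
Each coefficient $s_j$ is therefore a rational section of a multiple of $L$
which becomes regular on $X'$. Since $X$ is normal and $f$ is finite, $s_j\in R$.

\begin{theo}\label{theo:main}
Let $X$ be a smooth projective variety of dimension $n\ge 2$ over an
algebraically closed field of characteristic $p$. Let $L$ be a line bundle such
that $(p+1)L-3H$ is ample for some very ample $H$. If
$H^0(X,\cT_X(-L))\neq 0$ then $(X,L)\simeq(\bP^n,\cO(1))$.
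\end{theo}

{\em Proof.}
By Proposition \ref{prop:descent}, $\Phi$ defines a section
$\Spec(R)\to S$ of ${\rm ev}$, with image $S_0$. So $S_0\simeq\Spec(R)$.
By Proposition \ref{prop:stable}, $\bG_a$ acts on $\Spec(R)$, and the
coaction is $\Phi$.

Choose $d\ge d_0$ prime to $p$, and $s\in R_d$ with $o(s)=1$. Then
$$
\Phi(s)=\tau^d+s_{d-1}\tau^{d-1}+\ldots
$$
The substitution $\tau\mapsto\tau+b$ replaces $s_{d-1}$ by $s_{d-1}+db$.
Hence $t=s_{d-1}/d\in R_1$ satisfies $\Phi(t)=t+\tau$.
The action map $\bG_a\times\{t=0\}\to\Spec(R)$ is therefore an isomorphism, with inverse
$x\mapsto(t(x),(-t(x))\cdot x)$. In other words,
$$
R=A[t],
$$
where $A\simeq R/(t)$ is the graded subring of invariants.

The open set $\{t\neq0\}\subset X=\Proj(R)$ is isomorphic to $\Spec(A)$.
So $A$ is a regular graded ring with $A_0=k$. It is thus a polynomial ring on
homogeneous generators, of degrees $a_1,\ldots,a_n\ge 1$.
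Comparing the growth of $\dim R_d$ with the Riemann--Roch formula gives
$(L^n)=1/(a_1\cdots a_n)$. This is an integer, so all $a_i=1$.
Hence $R$ is a polynomial ring on $n+1$ generators of degree one.

\begin{coro}\label{coro:m}
Let $X$ be smooth and projective of dimension $n\ge 2$, and let $L$ be an ample line bundle
such that $mL$ is very ample. Assume that $p\ge 3m$ and that
$(X,L)\not\simeq(\bP^n,\cO(1))$. Then:
\begin{enumerate}
\item $H^0(X,\cT_X(-jL))=0$ for all $j\ge 1$;
\item no nonzero vector field on $X$ vanishes along a divisor in $|L|$;
\item the section ring of $L$ has no nonzero derivation of negative degree.
\end{enumerate}
\end{coro}

{\em Proof.}
Apply the theorem to $jL$, with $H=mL$. Since $\cO(1)$ generates the Picard group of $\bP^n$, this
gives the first assertion, and hence the second. A derivation of degree $-j$ induces a derivation
$\cO_X\to\cO(-jL)$, which must be zero. It then acts $\cO_X$-linearly on $L$,
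that is, by a section of $-jL$. So it vanishes.

\subsection{Examples and questions}

\begin{enumerate}
\item For $m=1$ the bound $p\ge 3m$ is optimal, by Wahl's quadrics.
What is the optimal bound for $m\ge 2$? Does it grow linearly in $m$?
\item In characteristic zero, Andreatta and Wi\'sniewski \cite{aw} allow an
ample locally free subsheaf $E\subset\cT_X$ of any rank. Does their theorem hold
for $p$ beyond a bound which depends only on the rank and on an integer $m$ for which
${\rm Sym}^m(E)(-H)$ is generated by sections? Our proof does not extend directly, because the
splittings in Proposition \ref{prop:lin} use that $L$ has rank one.
\end{enumerate}

\section{Extensions}

A variety $Y\subset\bP^{N+1}$ of dimension $n+1$ is an {\em extension} of
$X\subset\bP^N$ if $Y\cap\bP^N=X$ as schemes. In characteristic zero the
following criterion is due to Zak \cite{zak} and L'vovsky \cite{lvovsky}, and its
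relation to Wahl's theorem is explained by B\u{a}descu \cite{badescu}.
With Corollary \ref{coro:m} available, the familiar argument goes through.

\begin{theo}
Let $p$ be odd. Let $X\subsetneq\bP^N$ be a smooth nondegenerate variety of
dimension $n\ge2$, other than a quadric, with normal bundle $\cN$. If
$h^0(X,\cN(-1))\le N+1$ then every extension of $X$ is a cone.
\end{theo}

{\em Proof.}
A nonzero vector $c\in k^{N+1}$ gives a section $\sum c_i\,\partial/\partial x_i$ of
$\cT_{\bP^N}(-1)$, which vanishes at a single point. By Corollary \ref{coro:m}
with $m=1$, we have $H^0(X,\cT_X(-1))=0$. Hence the induced map
\begin{equation}\label{eq:zak}
k^{N+1}\to H^0(X,\cN(-1))
\end{equation}
is injective, and so bijective.

Suppose that $\cN(-2)$ has a nonzero section $s$. Its products with linear
forms span a space of dimension $N+1$, which must be all of $H^0(X,\cN(-1))$.
Since $\cN(-1)$ is generated by sections, $s$ trivializes $\cN(-2)$, and $X$
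is a quadric. Therefore $H^0(X,\cN(-j))=0$ for all $j\ge 2$.

Let $Y$ be an extension, let $w=0$ be the equation of $\bP^N$, and let $C$ be
the cone over $X$ with vertex $(c:1)$. Let $Y_j\subset Y$ and $C_j\subset C$
be defined by $w^{j+1}=0$. In each affine chart $x_i\ne 0$, these are flat deformations of $X$
over $k[w]/(w^{j+1})$. If $Y_{j-1}=C_{j-1}$, the difference of $Y_j$ and
$C_j$ is a section of $\cN(-j)$. The equations of $C$ are $G(x-cw)=0$, for
$G$ vanishing on $X$. So by (\ref{eq:zak}) we can choose $c$ such that
$Y_1=C_1$. Then $Y_j=C_j$ for all $j$. The varieties $Y$ and $C$ have the
same completion along $X$, and hence they coincide.

\subsection{Questions}

\begin{enumerate}
\item L'vovsky \cite{lvovsky} also bounds the number of times that $X$ can be
extended, in terms of $h^0(X,\cN(-1))$. Does this bound hold in odd characteristic?
\end{enumerate}

\end{document}
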